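\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity with arbitrary scheme coefficients]{Rigidity of discrete conformal structures with arbitrary scheme coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu proved that Glickenstein's Euclidean and hyperbolic discrete conformal structures are globally rigid when the scheme coefficients are $0$ or $1$ and two structure conditions hold. We treat the remaining coefficient $-1$, which occurs in virtual radius circle packings and in the general mixed schemes. For arbitrary scheme coefficients and arbitrary nonnegative edge weights, we prove that the combinatorial curvature determines the discrete conformal factor among stable factors. In the Euclidean case, stability means that the geometric center of each face lies inside its circumcircle. Stability is automatic in Xu's setting, and our theorem contains his. No Delaunay condition is needed. Examples show that the circumcircle cannot be enlarged and that the lower bound $0$ on the weights cannot be decreased.
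\end{abstract}

\maketitle

\section{Introduction}

Glickenstein \cite{G} and Glickenstein-Thomas \cite{GT} placed circle packings and vertex scalings in a single family of discrete conformal structures. After normalization, every vertex carries a scheme coefficient $1$, $0$ or $-1$. The coefficient $-1$ gives the virtual radius circle packings of Zhang-Guo-Zeng-Luo-Yau-Gu \cite{Z}. Global rigidity was established for inversive distance circle packings by Luo \cite{L} and Xu \cite{X1}, following the local result of Guo \cite{Guo}, and for vertex scalings by Bobenko-Pinkall-Springborn \cite{BPS}. Xu \cite{X} unified these results for the coefficients $0$ and $1$. In this paper we allow all three coefficients.

\subsection{Discrete conformal structures, stable factors and the rigidity results}
Let $(M,\mathcal T)$ be a connected closed triangulated surface with vertices $V$, edges $E$ and faces $F$. Fix weights $\eps:V\to\{-1,0,1\}$ and $\eta:E\to\R$. A \emph{discrete conformal factor} $f:V\to\R$ defines edge lengths by
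\begin{align}
l_{ij}^2&=\eps_ie^{2f_i}+\eps_je^{2f_j}+2\eta_{ij}e^{f_i+f_j},\label{lenE}\\
\cosh l_{ij}&=\sqrt{(1+\eps_ie^{2f_i})(1+\eps_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}\label{lenH}
\end{align}
in the Euclidean and the hyperbolic background geometry respectively. In \eqref{lenH} we require $1+\eps_ie^{2f_i}>0$. The factor is \emph{nondegenerate} if the lengths are positive and satisfy the strict triangle inequalities on each face. Its \emph{combinatorial curvature} $K_i$ is $2\pi$ minus the sum of the inner angles $\theta_i$ at $i$. The \emph{structure conditions} on a face are
\begin{equation}\label{sc}
\eps_i\eps_j+\eta_{ij}>0,\qquad \gamma_i:=\eps_i\eta_{jk}+\eta_{ij}\eta_{ik}\ge0
\end{equation}
for every ordering $i,j,k$ of its vertices.

\begin{theorem}[Xu \cite{X}, Theorem 1.5]\label{xu}
If $\eps$ takes values in $\{0,1\}$ and \eqref{sc} holds on all faces, then $K$ determines a nondegenerate factor, up to an additive constant in the Euclidean case.
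\end{theorem}

This statement becomes false once a single vertex has coefficient $-1$; see Theorem \ref{sharp}. To recover rigidity one has to single out a class of factors. Put $\delta=0$ in the Euclidean case and $\delta=1$ in the hyperbolic case. In the coordinates given by $du_i=df_i/\sqrt{1+\delta\eps_ie^{2f_i}}$, the matrix
\[
H=-\frac{\partial(\theta_i,\theta_j,\theta_k)}{\partial(u_i,u_j,u_k)}
\]
of a face is symmetric \cite{G,GT}. For $\delta=0$ it annihilates $\one=(1,1,1)$.

\begin{definition}
A nondegenerate factor is \emph{stable} if, on every face, $H$ is positive definite on $\R^3/\R\one$ when $\delta=0$, and on $\R^3$ when $\delta=1$.
\end{definition}

The \emph{geometric center} of a Euclidean face with vertices $v_i,v_j,v_k$ is the point $x$ at which the three powers $|x-v_a|^2-\eps_ae^{2f_a}$ agree. A Euclidean factor is stable exactly when every geometric center lies in the open circumdisk of its face (Lemma \ref{basic}).

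\begin{theorem}\label{main}
Let $\eps:V\to\{-1,0,1\}$ and $\eta:E\to\R$. Suppose that each face satisfies at least one of the following conditions:
\begin{enumerate}
\item[(i)] $\eta\ge0$ on its three edges;
\item[(ii)] $\eps\ge0$ at its three vertices, and \eqref{sc} holds.
\end{enumerate}
Then:
\begin{description}
\item[(a)] Two stable Euclidean factors with the same combinatorial curvature differ by a constant.
\item[(b)] Two stable hyperbolic factors with the same combinatorial curvature are equal.
\end{description}
\end{theorem}

\begin{remark}
On a face satisfying (ii), every nondegenerate factor is stable \cite[Sections 2.2, 3.2]{X}. So Theorem \ref{main} contains Theorem \ref{xu}. Faces satisfying (i) need not satisfy \eqref{sc}. If $\eps\le0$ on $V$, positivity of the lengths forces $\eta>0$. Thus for virtual radius circle packings, and their mixtures with vertex scalings, Theorem \ref{main} holds with no assumption on $\eta$.
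\end{remark}

\begin{remark}
The circumcircle criterion for definiteness of the discrete Laplacian is due to Glickenstein \cite{G}; see also Doehrman-Glickenstein \cite{DG}. It gives local rigidity, as does the convexity result of \cite{GT} for well-centered metrics. The global theorems of Bobenko-Lutz \cite{BL1,BL2} concern weighted Delaunay triangulations with real vertex circles. Theorem \ref{main} is global, the triangulation need not be Delaunay, and stability is assumed only at the two factors being compared.
\end{remark}

Both hypotheses of Theorem \ref{main} are needed.

\begin{theorem}\label{sharp}
\begin{description}
\item[(a)] There is a weighted triangulated torus with $\eta>0$, with \eqref{sc} on all faces, and with $\eps=-1$ at one vertex and $\eps=0$ elsewhere, which has two nondegenerate Euclidean factors with $K\equiv0$ and non-proportional edge lengths. One of them is stable. Given $\tau>1$, one can arrange that, for the other, each geometric center is within $\tau$ circumradii of the circumcenter.
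\item[(b)] Every closed surface with $\chi(M)<0$ has a triangulation with weights as in \textup{(a)} and two nondegenerate hyperbolic factors with $K\equiv0$ and different edge lengths, one of them stable.
\item[(c)] For each $a>0$, every closed surface has a triangulation with weights $\eps\equiv1$, $\eta\ge-a$ and two stable Euclidean factors that have the same curvature and do not differ by a constant.
\end{description}
\end{theorem}

\subsection{Basic ideas of the proof of Theorem \ref{main}}
We show that on one face the inner angles are a monotone function of $u$ on the set of stable factors. As in \cite{BPS,L,X}, we extend the Ricci energy across degenerate triangles. When a vertex has coefficient $-1$ this extension is in general not convex, and the stable set need not be convex either (Remark \ref{nonconvex}).

We first describe the boundary of the stable set through a factorization of the Jacobian determinant. We then fix a stable point $u^*$ and study the Bregman divergence \cite{Br} of the energy, which decreases when a stable point moves straight towards $u^*$. If this motion would leave the stable set, we add a vector from the kernel of $H$. This turns the motion inwards without changing the rate of decrease. It follows that the divergence has no negative minimum.

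\subsection{The organization of the paper}
Section \ref{s2} describes the stable factors on a triangle, in both geometries at once. Theorem \ref{main} is proved in Section \ref{s3} and Theorem \ref{sharp} in Section \ref{s4}. Section \ref{s5} lists two open problems.

\section{Stable discrete conformal factors on a triangle}\label{s2}

\subsection{Edge lengths and the Jacobian matrix}
Fix a weighted triangle $\{123\}$, and let $i,j,k$ denote its vertices in any order. Set
\[
s_i=e^{-f_i},\quad \kappa_i=\sqrt{s_i^2+\delta\eps_i},\quad r_i=1/\kappa_i,\quad C_i=\kappa_i/s_i,\quad W_i=\eps_ir_i^2 .
\]
We take $u_i=f_i$ if $\delta\eps_i=0$. Otherwise $u_i<0$, and $(s_i,\kappa_i)$ equals $(-\sinh u_i,\cosh u_i)$ for $\eps_i=1$ and $(\cosh u_i,-\sinh u_i)$ for $\eps_i=-1$. With primes denoting derivatives in $u_i$,
\begin{equation}\label{der}
\kappa_i'=-s_i,\quad s_i'=-\kappa_i,\quad (\log r_i)'=\frac1{C_i}=\sqrt{1-\delta W_i},\quad (\log r_i)''=-\delta W_i .
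\end{equation}
Let $J=\partial(l_{23},l_{13},l_{12})/\partial(u_1,u_2,u_3)$. Its entries $d_{ij}=\partial l_{ij}/\partial u_i$ are
\begin{equation}\label{dij}
d_{ij}=\frac{l_{ij}^2+W_i-W_j}{2l_{ij}}\quad(\delta=0),\qquad d_{ij}=\frac{C_i\cosh l_{ij}-C_j}{\sinh l_{ij}}\quad(\delta=1).
\end{equation}
In both cases $d_{ij}$ is $a_{ij}/s_i$ times a positive factor symmetric in $i,j$, where $a_{ij}=\eps_ir_i+\eta_{ij}r_j$. Hence $\det J=d_{12}d_{23}d_{31}+d_{21}d_{32}d_{13}$ is a positive multiple of
\[
\Phi=\frac{a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}}{r_1r_2r_3}
=2(\eps_1\eps_2\eps_3+\eta_{12}\eta_{13}\eta_{23})+\sum_{i\ne j}\gamma_k\eps_i\frac{r_i}{r_j}.
\]
The sum is over ordered pairs. Put $n_i=r_i\,\partial\Phi/\partial r_i$. Then $n_1+n_2+n_3=0$, and the derivative of $\Phi$ along a vector $x$ in $u$-space is $d\Phi(x)=\sum n_ix_i/C_i$.

Following \cite{X}, set
\begin{gather*}
A_i=\eta_{jk}^2-\eps_j\eps_k,\qquad h_i=-A_i\kappa_i+\gamma_k\kappa_j+\gamma_j\kappa_k,\\
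G=\sum_i\eps_i\eta_{jk}^2+2\eta_{12}\eta_{13}\eta_{23}-\eps_1\eps_2\eps_3,\qquad \Delta=\sum_i\kappa_ih_i+\delta G .
\end{gather*}
The linear map $\kappa\mapsto h$ has determinant $G^2$, and $\partial\Delta/\partial u_i=-2s_ih_i$. We use the following formulas from \cite[Sections 2.1, 2.2, 3.1, 3.2]{X}; see also \cite{GT}. They are identities whose derivation does not use the signs of the weights.
\begin{enumerate}
\item[(F1)] Where the lengths are positive, $\Delta$ is a smooth positive multiple of $\prod_i(l_{ij}+l_{ik}-l_{jk})$. So the triangle is nondegenerate if and only if $\Delta>0$.
\item[(F2)] $h_i^2+A_i\Delta$ equals $Gs_j^2s_k^2\,l_{jk}^2$ for $\delta=0$, and $Gs_j^2s_k^2\sinh^2l_{jk}$ for $\delta=1$.
\item[(F3)] $-H_{ij}$ is a positive multiple of $h_k$, and $H_{ii}=-\sum_{j\ne i}H_{ij}\cosh(\delta l_{ij})$.
\item[(F4)] For $\delta=1$, $\det(\partial\theta/\partial l)<0$, so $\det H$ is a positive multiple of $\Phi$ and $\ker H=\ker J$. For $\delta=0$, the kernel of $\partial\theta/\partial l$ is spanned by $l=J\one$, so $\ker H=\ker J+\R\one$.
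\end{enumerate}

\begin{lemma}\label{basic}
Consider a nondegenerate factor on the triangle.
\begin{description}
\item[(a)] For $\delta=0$, it is stable if and only if $\Phi>0$, and if and only if the geometric center lies in the open circumdisk.
\item[(b)] If it is stable, then $\Phi>0$ and at least two of $h_1,h_2,h_3$ are positive.
\item[(c)] If all $d_{ij}$ are positive, it is stable.
\end{description}
\end{lemma}

\begin{proof}
(a) By \cite{G} and \cite[Section 4.1]{DG}, the determinant of $H$ on $\one^\perp$ is a positive multiple of the signed area of the pedal triangle of the center. The ratio of this area to the area of the face is $\det J/(l_{12}l_{13}l_{23})$, and it is positive exactly inside the circumcircle. Also $-H_{ij}l_{ij}$ is the signed distance from the center to the edge $\{ij\}$ \cite{G}. So the values of the quadratic form $H$ on the two Cartesian coordinate functions add up to twice the area of the face, and $H$ is never negative definite on $\one^\perp$.

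(b) Use (a), (F4), and (F3) with $H_{ii}>0$.

(c) For $\delta=0$ this follows from (a). For $\delta=1$, fix the lengths. Every $C\in\R^3_{>0}$ arises from some weights and some factor, and $J$ and $H$ are linear in $C$. The set of $C$ with all $d_{ij}>0$ is convex, and $\det H\neq0$ on it. It contains $C=\one$, which is a vertex scaling and hence stable.
\end{proof}

\subsection{The stable set in the presence of a negative vertex}
From here to the end of Section \ref{s32}, let $S$ be the set of stable $u$ and assume
\begin{equation}\label{standing}
-1=\eps_1\le\eps_2\le\eps_3,\quad \eps_i\ne0,\quad \eta_{ij}>0,\quad \Gamma:=\gamma_1\gamma_2\gamma_3\neq0,\quad S\ne\emptyset .
\end{equation}
We call $\eps$ the \emph{type} of the triangle, and call the triangle \emph{mixed} if $\eps_3=1$. Let $\ell_{ij}=l_{ij}^2/2$ for $\delta=0$ and $\ell_{ij}=\cosh l_{ij}-1$ for $\delta=1$. Then
\begin{equation}\label{ell}
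\ell_{ij}=\frac{L_{ij}(u_i-u_j)}{s_is_j},\qquad L_{ij}(z)=\eta_{ij}+\tfrac12(\eps_ie^{z}+\eps_je^{-z}).
\end{equation}
So the set $U$ of all $u$ with positive lengths is convex. It is given by an upper bound $u_i-u_j<c_{ij}$ for each ordered pair with $\eps_i=-1$, together with $u_1,u_2,u_3<0$ if $\delta=1$. Write $\bar S$ for the closure of $S$ in $U$. A nondegenerate point of $\bar S\setminus S$ will be called a \emph{fold point}. At such a point $H$ is positive semi-definite and $\Phi=0$.

If $\eps_i=\eps_j=-1$, then $\eta_{ij}>1$ by \eqref{ell}. Hence $A_k>0$ whenever the edge $\{ij\}$ contains a negative vertex, and (F2) at a point of $S$ gives $G>0$. We have $\gamma_i>0$ if $\eps_i=1$, and $\gamma_i+\gamma_j=(\eta_{ij}-1)(\eta_{ik}+\eta_{jk})>0$ if $\eps_i=\eps_j=-1$. So at least two of the $\gamma_i$ are positive.

Define
\[
\Lambda_0=\sum_i\eps_i\gamma_j\gamma_kr_i,\qquad \Lambda_1=\sum_i\gamma_j\gamma_k\kappa_i,\qquad \Pi=G\,(A_1A_2A_3-\eps_1\eps_2\eps_3G).
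\]
Expanding both sides gives
\begin{equation}\label{factor}
\Gamma\Phi=\Lambda_0\Lambda_1+\Pi,\qquad \Lambda_1=\gamma_ih_i+G\eta_{jk}\kappa_i\quad\text{for each }i.
\end{equation}
At a stable point some index has both $\gamma_i>0$ and $h_i>0$. Therefore
\[
S\subset X:=\{\Phi>0,\ \Lambda_1>0\}.
\]
We view $X$ as a set of points $u$ or as a cone of points $r\in\R^3_{>0}$, as convenient.

We claim that
\begin{equation}\label{Pi}
\Pi>0\quad\text{unless the type is $(-1,1,1)$ and all $\gamma_i>0$.}
\end{equation}
For type $(-1,-1,-1)$ this is clear. For types $(-1,-1,1)$ and $(-1,1,1)$, the quotient $\Pi/G$ equals respectively
\begin{gather*}
(\eta_{12}^2-1)\eta_{13}^2\eta_{23}^2+\eta_{12}^2(\eta_{13}^2+\eta_{23}^2)-2\eta_{12}\eta_{13}\eta_{23},\\
\eta_{12}^2\eta_{13}^2\eta_{23}^2+\eta_{23}^2(\eta_{12}^2+\eta_{13}^2)+\eta_{12}\eta_{13}(2\eta_{23}-\eta_{12}\eta_{13}).
\end{gather*}
The first is positive since $\eta_{12}>1$. The second is positive when $\gamma_1=\eta_{12}\eta_{13}-\eta_{23}<0$.

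The next lemma is an explicit instance of the convexity of hyperbolicity cones \cite{Ga}.

\begin{lemma}\label{support}
Suppose $\Pi>0$. Then $X$ is convex in $r$, and $\Lambda_0<0$ on $X$ if $\Gamma<0$. Let $\bar r\in\R^3_{>0}$ be a boundary point of $X$, and evaluate $n_i$ and $W_i$ at $\bar r$. There is $\mu>0$ such that
\begin{equation}\label{ni}
n_i=\Lambda_1(\bar r)\,\frac{W_i+\mu}{\gamma_i\bar r_i},\qquad \Lambda_1(\bar r)>0 .
\end{equation}
Moreover, for every $r\in X$,
\begin{equation}\label{supp}
\sum_in_i\frac{r_i}{\bar r_i}>0,\qquad \sum_i\eps_in_i\bar r_ir_i>0 .
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form
\[
q_r(\xi)=\sum_i\gamma_ir_i\xi_i^2+\frac{\Gamma\Lambda_0(r)}{\Pi}(\xi_1+\xi_2+\xi_3)^2
\]
is linear in $r$. By \eqref{factor} its determinant is $\Gamma^2r_1r_2r_3\Phi/\Pi$. We show that $q_r$ is positive definite exactly for $r\in X$, which gives convexity.

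If all $\gamma_i>0$, then $\Lambda_1>0$ and $q_r$ is positive on the plane $\sum\xi_i=0$, so the assertion holds. Suppose $\gamma_i<0$. On $X$ we have $\Lambda_0\Lambda_1=\Gamma\Phi-\Pi<0$, so $\Lambda_0<0$. Then $q_r$ is positive on the plane $\xi_i=0$ and has positive determinant, so it is positive definite. Conversely, if $q_r$ is positive definite, then $\Phi>0$, and the coefficient of $\xi_i^2$ shows that $\Lambda_0<0$. Hence $\Lambda_1>0$.

At $\bar r$ we have $\Phi=0$. Indeed, otherwise $\Phi>0$ and $\Lambda_1=0$, so $\Gamma<0$, contradicting \eqref{factor}. Thus $\Lambda_0\Lambda_1=-\Pi$ and $\Lambda_1>0$ there. Put $\mu=-\Lambda_0/\Lambda_1=\Pi/\Lambda_1^2=\Lambda_0^2/\Pi$, evaluated at $\bar r$. Differentiating \eqref{factor} gives \eqref{ni}. For $\xi_i=1/(\gamma_i\bar r_i)$ and for $\xi_i=\eps_i\bar r_i/\gamma_i$, the value $q_r(\xi)$ is respectively
\[
\frac1\mu\sum_i\frac{r_i(W_i+\mu)}{\gamma_i\bar r_i^2},\qquad \sum_i\frac{\eps_ir_i(W_i+\mu)}{\gamma_i}.
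\]
These are positive multiples of the two sums in \eqref{supp}.
\end{proof}

To pass from $r$ to $u$, we need the following result.

\begin{lemma}\label{lens}
Suppose $\eps_1=\eps_2=-1$, and let $\alpha,\beta\ge0$ be not both zero. The set
\[
Y=\{(u_2,u_3):(\alpha\kappa_2+\beta\kappa_3)(\alpha r_2-\eps_3\beta r_3)\le1\}
\]
is convex. The function $\varphi(u_2,u_3)$ defined by $\kappa_1(\varphi)=\alpha\kappa_2+\beta\kappa_3$ is concave on $Y$. If $\eps_3=-1$, the function $\psi$ defined by $r_1(\psi)=\alpha r_2+\beta r_3$ is convex on $Y$.
\end{lemma}

\begin{proof}
Unless it is empty or everything, $Y$ has the form $\lambda^{-1}\le\kappa_3/\kappa_2\le\lambda$ if $\eps_3=-1$, and $\kappa_3/\kappa_2\le\lambda$ if $\eps_3=1$. For $\delta=0$ these conditions are linear in $u$. For $\delta=1$, note that $\operatorname{arsinh}(\lambda\sinh t)$ is concave in $t>0$ for $\lambda\ge1$, and that $\operatorname{arsinh}(\lambda^{-1}\cosh t)$ is convex. So $Y$ is convex.

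Suppose $g_1(\phi)=\alpha g_2(u_2)+\beta g_3(u_3)$ with all $g_a''>0$. Differentiating twice along a line gives
\[
g_1'\ddot\phi=\alpha g_2''\dot u_2^2+\beta g_3''\dot u_3^2-g_1''\dot\phi^2 .
\]
By the Cauchy-Schwarz inequality, the right side is nonnegative provided that
\begin{equation}\label{cs}
\alpha\,g_2'^2/g_2''+\beta\,g_3'^2/g_3''\le g_1'^2/g_1'' .
\end{equation}
For $g_a=\kappa_a$ we have $g_a'^2/g_a''=\kappa_a-\delta\eps_ar_a$, so \eqref{cs} holds on $Y$. As $\kappa_1'<0$, $\varphi$ is concave.

For $g_a=r_a$ and $\eps_a=-1$ we have $g_a'^2/g_a''=r_a\,p(\kappa_a^2)$, where $p(t)=(t+\delta)/(t+2\delta)$ is concave and nondecreasing. The weights $\alpha r_2/r_1$ and $\beta r_3/r_1$ add up to $1$. The corresponding mean of $\kappa_2^2,\kappa_3^2$ is $\kappa_1(\alpha\kappa_2+\beta\kappa_3)$, which is at most $\kappa_1^2$ on $Y$. Jensen's inequality gives \eqref{cs}. As $r_1'>0$, $\psi$ is convex.
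\end{proof}

\begin{proposition}\label{convex}
For type $(-1,-1,-1)$, the set $X$ is convex in $u$.
\end{proposition}

\begin{proof}
The substitution $r\leftrightarrow\kappa$ preserves $\Phi$ and exchanges $\Lambda_1$ and $-\Lambda_0$. Both of these are positive on $X$, so the substitution preserves $X$.

Let $\bar r$ be a boundary point. The vector $n$ is nonzero by \eqref{supp}, and its entries add up to zero. After relabeling, $n$ or $-n$ has a positive first entry and two nonpositive entries. The first or the second inequality of \eqref{supp}, respectively, takes the form $r_1>\alpha r_2+\beta r_3$ with $\alpha,\beta\ge0$. By the symmetry, $X$ is contained in
\[
\{r_1>\alpha r_2+\beta r_3,\ \kappa_1>\alpha\kappa_2+\beta\kappa_3\}=\{(u_2,u_3)\in Y,\ \psi<u_1<\varphi\}.
\]
This set is convex in $u$ by Lemma \ref{lens}. It does not contain $\bar r$, where one of the two inequalities is an equality. So a segment in $u$-space with endpoints in $X$ contains no boundary point of $X$.
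\end{proof}

\subsection{Fold points of mixed triangles}

\begin{remark}\label{nonconvex}
Take $\delta=0$, type $(-1,1,1)$, $\eta_{12}=\eta_{13}=2$ and $\eta_{23}=1$. Then $\Phi$ has the sign of $4r_2r_3+3r_1(r_2+r_3)-4r_1^2$. For $t\ne1$ close to $1$, the points $r=(2,t,1/t)$ and $(2,1/t,t)$ are stable. Their midpoint in $u$ is $r=(2,1,1)$, which is nondegenerate and not stable.
\end{remark}

The following alternative replaces convexity.

\begin{proposition}\label{fold}
Let $\bar u$ be a fold point of a mixed triangle, and let $u^*\in S$. Then one of the following holds at $\bar u$.
\begin{description}
\item[(A)] $d\Phi(u^*-\bar u)>0$.
\item[(B)] $\ker J$ is spanned by a vector $\mathbf k$ with $d\Phi(\mathbf k)<0$, and no point $\bar u+t\mathbf k\in U$ with $t\ge0$ is stable.
\end{description}
\end{proposition}

\begin{proof}
Suppose for the moment that $W_1<W_2,W_3$ at $\bar u$. Then \eqref{dij} gives $d_{j1}>|d_{1j}|$ for $j=2,3$. So $\ker J$ is spanned by
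\[
\mathbf k=(1,k_2,k_3),\qquad k_j=-d_{1j}/d_{j1}\in(-1,1).
\]
On the ray $\bar u+t\mathbf k$, $t\geq0$, the differences $u_1-u_j$ increase. Hence $W_1<W_j$ persists, and $C_1\le C_j$. The rates $y_a=\frac d{dt}\log r_a=k_a/C_a$ therefore satisfy
\begin{equation}\label{rates}
y_1>|y_2|,\ |y_3|\quad\text{along the ray.}
\end{equation}

\textbf{Case 1:} the type is $(-1,1,1)$ and all $\gamma_i>0$. Then $W_1<0<W_2,W_3$, and $a_{21},a_{31},a_{23},a_{32}$ are positive. Since $\Phi=0$, we may assume $a_{12}\le0\le a_{13}$ at $\bar u$. Thus $y_2\ge0\ge y_3$, and by \eqref{rates} we have $r_1\ge\eta_{12}r_2$ along the ray. Now
\begin{align*}
n_1&=-r_1\Big(\frac{\gamma_3}{r_2}+\frac{\gamma_2}{r_3}\Big)-\frac{\gamma_3r_2+\gamma_2r_3}{r_1},&
n_3&=r_3\Big(\frac{\gamma_1}{r_2}+\frac{\gamma_2}{r_1}\Big)+\frac{\gamma_2r_1-\gamma_1r_2}{r_3}.
\end{align*}
As $\gamma_2\eta_{12}-\gamma_1=\eta_{23}(1+\eta_{12}^2)>0$, we get $n_1<0<n_3$ along the ray. Hence $\frac d{dt}\Phi=n_1(y_1-y_2)+n_3(y_3-y_2)<0$, and (B) holds.

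In all other cases Lemma \ref{support} applies, by \eqref{Pi}. Evaluate $n$ at $\bar u$. By \eqref{ni}, $n_j>0$ whenever $\eps_j=1$. After possibly exchanging two negative vertices, one of the following three cases occurs.

\textbf{Case 2:} $n_2,n_3>0$ and $W_1<W_2,W_3$. By \eqref{rates}, $d\Phi(\mathbf k)=\sum_{j=2,3}n_j(y_j-y_1)<0$. Also $r_1/\bar r_1\ge r_j/\bar r_j$ along the ray, so $\sum n_ir_i/\bar r_i\le0$ there. By \eqref{supp} the ray misses $X$, and (B) holds.

\textbf{Case 3:} the type is $(-1,-1,1)$ and $n_1,n_2\le0$. Put $w=u^*-\bar u$ and $\rho_i=r_i^*/\bar r_i$. The first inequality of \eqref{supp} and the inequality of arithmetic and geometric means give $\sum n_i\log\rho_i>0$. By \eqref{der}, $\log r_3$ is concave in $u_3$, while $\log r_1$ and $\log r_2$ are convex. So $n_i\log\rho_i\le n_iw_i/C_i$ for each $i$, and (A) holds.

\textbf{Case 4:} the type is $(-1,-1,1)$, $n_1<0<n_2$, and $W_2\le W_1$. Then $\bar r_1\le\bar r_2$, and the formula
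\[
n_2=\gamma_3\Big(\frac{\bar r_1}{\bar r_2}-\frac{\bar r_2}{\bar r_1}\Big)-\gamma_1\Big(\frac{\bar r_2}{\bar r_3}+\frac{\bar r_3}{\bar r_2}\Big)
\]
shows that $\gamma_1<0$. So $\gamma_2,\gamma_3>0$. In $\kappa$-space, the tangent plane of $\{\Phi=0\}$ at our point is $\kappa_1=\alpha\kappa_2+\beta\kappa_3$, where by \eqref{ni}
\[
0<\alpha=\frac{n_2\bar r_2}{|n_1|\bar r_1}=\frac{|\gamma_1|}{\gamma_2}\,\frac{W_2+\mu}{W_1+\mu}\le\frac{|\gamma_1|}{\gamma_2},\qquad
\beta=\frac{n_3\bar r_3}{|n_1|\bar r_1}=\frac{|\gamma_1|}{\gamma_3}\,\frac{W_3+\mu}{W_1+\mu}>\frac{|\gamma_1|}{\gamma_3}.
\]
Restricted to this plane, $\kappa_1\kappa_2\kappa_3\Phi$ is a cubic form in $(\kappa_2,\kappa_3)$ with a double root at $(\bar\kappa_2,\bar\kappa_3)$. So it equals $(\bar\kappa_3\kappa_2-\bar\kappa_2\kappa_3)^2$ times a linear form. Its values at $(1,0)$ and $(0,1)$ are
\[
\alpha(\gamma_2\alpha+\gamma_1)\le0,\qquad -\beta(\gamma_3\beta+\gamma_1)<0 .
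\]
Thus $\Phi\le0$ on the positive part of the plane. The set $X$ is connected, and $\Phi$ increases with $\kappa_1$ at our point. Hence $\kappa_1>\alpha\kappa_2+\beta\kappa_3$ on $X$.

The second inequality of \eqref{supp} says that $r_1>\alpha r_2-\beta r_3$ on $X$. It follows that $(u_2^*,u_3^*)$ and, by continuity, $(\bar u_2,\bar u_3)$ lie in the set $Y$ of Lemma \ref{lens}, and that $u_1^*<\varphi(u_2^*,u_3^*)$. By concavity, $u^*$ lies strictly below the tangent plane of the graph $u_1=\varphi$ at $\bar u$. This plane is tangent to $\{\Phi=0\}$ and $n_1<0$, so (A) holds.
\end{proof}

\section{Rigidity of stable discrete conformal factors}\label{s3}

\subsection{The extended Ricci energy of a triangle}
We keep the assumption \eqref{standing}. As in \cite{BPS,L}, extend the inner angles continuously to $U$ by setting $(\theta_i,\theta_j,\theta_k)=(\pi,0,0)$ where $l_{jk}\ge l_{ij}+l_{ik}$. By (F2), no $h_i$ vanishes on $\{\Delta=0\}$, so this set is a smooth hypersurface. The continuous form $\sum\theta_idu_i$ is smooth and closed off this hypersurface, and $U$ is convex. So there is a $C^1$ function $\mathcal E$ on $U$ with $\nabla\mathcal E=-\theta$; see \cite[Section 2]{L}.

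Fix $u^*\in S$. For $u\in U$ put $w=u^*-u$ and
\[
B(u)=\mathcal E(u^*)-\mathcal E(u)+\theta(u)\cdot w .
\]
The function $B$ is continuous and $B(u^*)=0$. For $\delta=0$ it is invariant under translation by $\one$. At nondegenerate points,
\begin{equation}\label{dB}
dB(v)=-H(w,v).
\end{equation}

\begin{lemma}\label{degenerate}
$B(z)\ge0$ at every degenerate point $z\in\bar S$.
\end{lemma}

\begin{proof}
Choose $i$ so that $g=l_{jk}-l_{ij}-l_{ik}$ vanishes at $z$. At any zero of $g$, formula \eqref{dij} gives
\[
(\partial_ig,\partial_jg,\partial_kg)=\lambda\,(-\sinh l_{jk},\ \sinh l_{ik},\ \sinh l_{ij})
\]
for some $\lambda\in\R$. Here and below in this proof, $\sinh l$ is replaced by $l$ if $\delta=0$. By (F1), this vector is a positive multiple of $(s_ih_i,s_jh_j,s_kh_k)$, so $\lambda\ne0$ and $\lambda$ has the sign of $-h_i$. At $z$, two of the $h_a$ are nonnegative by Lemma \ref{basic}(b). Hence $h_i(z)<0$.

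This implies $A_i>0$. Otherwise $\eps_j=\eps_k=1$, so $\gamma_j,\gamma_k>0$ and $h_i>0$. By (F2), $h_i$ therefore has no zero in $\{g\ge0\}\subset\{\Delta\le0\}$.

Define $z'$ by $z'_i=\min(z_i,u_i^*)$ and $z'_a-z'_i=\max(z_a-z_i,u_a^*-u_i^*)$ for $a=j,k$. The inequalities describing $U$ show that $z'\in U$. Both $z-z'$ and $u^*-z'$ lie in the cone
\[
\mathcal C=\{x: x_i\ge\max(0,x_j,x_k)\}.
\]
The function $b=\mathcal E+\pi u_i$ has gradient $(\pi-\theta_i,-\theta_j,-\theta_k)$, and $\theta_1+\theta_2+\theta_3\le\pi$. So $b$ is nondecreasing in the directions of $\mathcal C$, and $b(u^*)\ge b(z')$.

We claim that $g\ge0$ on the segment from $z$ to $z'$. This is clear if $z'=z$, or if $\delta=0$ and $z'-z\in\R\one$. Otherwise, consider the maximal initial piece of the segment on which $g\ge0$. On it $h_i<0$. So at each zero of $g$ on this piece we have $\lambda>0$. Since $\sinh l_{jk}\ge\sinh l_{ij}+\sinh l_{ik}$, strictly if $\delta=1$, this gives $dg(z'-z)>0$. The piece is therefore the whole segment.

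Thus $b$ is constant on the segment, and $B(z)=b(u^*)-b(z)=b(u^*)-b(z')\ge0$.
\end{proof}

\subsection{Monotonicity of the inner angles}\label{s32}

\begin{proposition}\label{bregman}
$B\ge0$ on $S$.
\end{proposition}

To prove Proposition \ref{bregman} for mixed triangles, we will minimize $B$ on a compact set. Near fold points we need this set to be cut out by the edge lengths alone, since these are stationary along $\ker J$.

\begin{lemma}\label{compact}
Suppose the triangle is mixed, and let $u^0\in S$. There are constants $0<m<m'$ and $R$ such that
\[
\mathcal K=\{u\in\bar S:\ m\le\ell_{ij}\le m'\text{ and }u_i\ge-R\text{ for all }i\neq j\}
\]
is compact, contains $u^0$, and has the following properties at each of its points.
\begin{description}
\item[(a)] $d\ell_{ij}(w)<0$ if $\ell_{ij}=m'$, and $d\ell_{ij}(w)>0$ if $\ell_{ij}=m$.
\item[(b)] $w_i>0$ and $\Phi>0$ if $u_i=-R$.
\end{description}
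\end{lemma}

\begin{proof}
Write $z=u_i-u_j$, $z^*=u^*_i-u^*_j$ and $L=L_{ij}$. By \eqref{ell},
\begin{equation}\label{dlog}
d\log\ell_{ij}(w)=\chi(z)-|z|+C_iw_i+C_jw_j,\qquad \chi(z)=|z|+(z^*-z)\frac{L'(z)}{L(z)}.
\end{equation}
The function $\chi$ is bounded where $L$ is bounded away from $0$, and tends to $+\infty$ as $L\to0$. The letter $c$ will denote positive constants.

\textbf{Step 1: the choice of $m'$.} Let $\delta=0$. The three $\ell_{ij}$ are quadratic forms in $r$ with no common zero in $\R^3_{\ge0}\setminus\{0\}$. Indeed, at a common zero with some $r_i=0$ all $r_j$ vanish. At a common zero with $r>0$, Heron's formula gives $\Delta=0$, and then (F2) gives $h=0$, which contradicts $G\neq0$. So on $U$ the largest $\ell_{ij}$ is comparable to $r_a^2$, where $r_a=\max_b r_b$. Since $r_b|w_b-w_a|=O(r_a)$, Euler's identity gives $d\ell_{ij}(w)=2w_a\ell_{ij}+O(r_a^2)$. This is negative for the largest $\ell_{ij}$ once that is large, because then $w_a$ is very negative.

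Let $\delta=1$. By \eqref{ell}, $\ell_{ij}$ can be large only if an endpoint, say $j$, has $\eps_j=1$ and $u_j$ close to $0$. In that case $L\ge\eta_{ij}/2$. Also $C_iw_i\le|u_i|+1\le|z|+c$, while $C_jw_j\to-\infty$ as $u_j\to0$. So \eqref{dlog} is negative when $\ell_{ij}$ is large.

Fix a large $m'$. From now on we consider only points with all $\ell_{ij}\le m'$. Then $u$ is bounded above. If $\delta=1$ and $\eps_j=1$, then $\cosh l_{ij}\ge c/s_j$, so $u_j\le-c$. Consequently, in both geometries, $s_a$ is comparable to $e^{-u_a}$ and $C_aw_a=-u_a+O(1)$.

\textbf{Step 2: the choice of $m$.} Now $\ell_{ij}$ is comparable to $Le^{u_i+u_j}$, and
\[
d\log\ell_{ij}(w)=\chi(z)-2\max(u_i,u_j)+O(1).
\]
Where $L$ is bounded away from $0$, it is comparable to $e^{|z|}$. So if $\ell_{ij}\to0$, then along a subsequence $L\to0$ or $\max(u_i,u_j)\to-\infty$. In either case the derivative tends to $+\infty$. Fix a small $m$, so that (a) holds.

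\textbf{Step 3: the choice of $R$.} If $m\le\ell_{ij}\le m'$ for all edges, then $L_{ij}\ge c$ and $\max(u_i,u_j)$ is bounded below. Hence, if one coordinate $u_a$ tends to $-\infty$, the other two stay bounded. The inequalities describing $U$ force these two vertices to be positive. So the type is $(-1,1,1)$, $a=1$, and $\Phi\to+\infty$. Thus (b) holds for large $R$.

For compactness it remains to check, when $\delta=1$, that $\kappa_a$ is bounded away from $0$ on $\mathcal K$ at each negative vertex $a$. All $\kappa_b$ are bounded above, and $\kappa_b\ge1$ at positive vertices. If all $\gamma_i>0$, the positive terms of $\Phi$ are bounded, so $\Phi\ge0$ bounds $\kappa_3/\kappa_a$. Otherwise we may assume $\gamma_1<0$. Then $\Lambda_1\ge0$ gives $\gamma_3\kappa_1\ge|\gamma_1|\kappa_3$. If also $\eps_2=-1$, then $\Lambda_0\le0$ bounds $r_2$ in terms of $r_1$ and $r_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bregman}]
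Let $u^0\in S$. First let the type be $(-1,-1,-1)$. The segment from $u^0$ to $u^*$ lies in $X\cap U$ by Proposition \ref{convex}. As $\Phi>0$ on it, its points remain stable until it reaches $u^*$ or a first degenerate point. Up to that point $B$ is nonincreasing by \eqref{dB}, and at that point $B\ge0$ by Lemma \ref{degenerate}. So $B(u^0)\ge0$.

Now let the triangle be mixed, and suppose $B(u^0)<0$. Let $\bar u$ minimize $B$ on the set $\mathcal K$ of Lemma \ref{compact}. Since $B(\bar u)<0$, the point $\bar u$ is nondegenerate by Lemma \ref{degenerate}. Also $w=u^*-\bar u$ is nonzero, and it is not a multiple of $\one$ if $\delta=0$.

If $\bar u\in S$, then $\bar u+tw\in\mathcal K$ for small $t>0$ by Lemma \ref{compact}, and $B$ decreases strictly by \eqref{dB}. This contradicts minimality, so $\bar u$ is a fold point. By Lemma \ref{compact}(b), no constraint $u_i\ge-R$ is active at $\bar u$.

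Proposition \ref{fold} shows that $d\Phi\neq0$ at $\bar u$. So $\{\Phi>0\}$ is connected in a small neighborhood of $\bar u$. The signature of $H$ is constant on this piece, and the piece meets $S$. Hence it lies in $S$. If $d\Phi(w)>0$, the segment towards $u^*$ enters $S$ at once and we get the same contradiction. So $d\Phi(w)\le0$, and alternative (B) holds.

We claim that $H(w,w)>0$ at $\bar u$. Otherwise $w\in\ker H$, so $w=t\mathbf k$ by (F4), modulo $\one$ if $\delta=0$. From $d\Phi(w)\le0$ we get $t\ge0$. Then $u^*$ is not stable by (B), a contradiction.

Choose $\sigma$ so large that $v=w-\sigma\mathbf k$ satisfies $d\Phi(v)>0$. Since $J\mathbf k=0$,
\[
d\ell_{ij}(v)=d\ell_{ij}(w),\qquad dB(v)=-H(w,w)<0 .
\]
For small $t>0$, the point $\bar u+tv$ therefore lies in $\mathcal K$ and has a smaller value of $B$. This contradiction proves the proposition.
\end{proof}

\subsection{Rigidity}
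We now drop the assumption \eqref{standing}.

\begin{theorem}\label{monotone}
Suppose a weighted triangle satisfies \textup{(i)} or \textup{(ii)} of Theorem \ref{main}, and let $u,u^*$ be stable. Then
\begin{equation}\label{mono}
\big(\theta(u)-\theta(u^*)\big)\cdot(u^*-u)\ge0 .
\end{equation}
Equality holds only if $u^*=u$, or if $\delta=0$ and $u^*-u\in\R\one$.
\end{theorem}

\begin{proof}
Under (ii), $\theta$ extends to the gradient of a concave $C^1$ function on a convex domain \cite[Sections 2.3, 3.3]{X}, and \eqref{mono} follows. Under \eqref{standing}, apply Proposition \ref{bregman} to the pairs $(u,u^*)$ and $(u^*,u)$ and add.

The general case of (i) follows by approximation, since stability is an open condition and \eqref{mono} is closed. First increase the weights slightly so that $\eta>0$. If no vertex is negative, (ii) now holds. Otherwise, at each vertex with $\eps_i=0$, replace $(\eps_i,e^{f_i})$ by $(1,te^{f_i})$ in both factors, and divide the weights of the two edges at $i$ by $t$. In \eqref{lenE} and \eqref{lenH} this only changes the term $\eps_ie^{2f_i}$ from $0$ to $t^2e^{2f_i}$. So the angles, the matrices $H$ and the differences $u_i^*-u_i=\int df_i/C_i$ converge to the original ones as $t\to0$. A final small change of $\eta$ makes $\Gamma\ne0$, and \eqref{standing} holds after relabeling.

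If equality holds in \eqref{mono}, then $u$ minimizes the left side on the open set of stable points. Its derivative at $u$ in the direction $w=u^*-u$ is $-H(w,w)$. So $H(w,w)=0$, and stability of $u$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u,u^*$ be the coordinates of two stable factors with the same curvature. Summing the left side of \eqref{mono} over all faces gives
\[
\sum_{i\in V}\big(K_i(u^*)-K_i(u)\big)(u_i^*-u_i)=0 .
\]
So equality holds on every face. In the hyperbolic case $u^*=u$. In the Euclidean case $u^*-u$ is constant on each face, hence constant on $V$.
\end{proof}

\section{Examples of non-rigidity}\label{s4}

This section proves Theorem \ref{sharp}. Parts (a) and (b) adapt the familiar operation of reflecting the apex of a pyramid in the plane of its base.

\subsection{Proof of Theorem \ref{sharp}(a)}
Take a flat torus triangulated by unit equilateral triangles, with a vertex $v$ whose star is embedded. Place the neighbors $p_1,\dots,p_6$ of $v$ on the unit circle about $0$. Put $\eps=0$ and $f=0$ at all vertices other than $v$, and $\eta=1/2$ on all edges not containing $v$. For $p$ near $0$ and $r$ near $1$, set
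\[
\eps_v=-1,\qquad e^{f_v}=r,\qquad \eta_{vj}=\frac{|p-p_j|^2+r^2}{2r}.
\]
Then $l_{vj}=|p-p_j|$. This is the same flat torus with $v$ moved to $p$, so $K\equiv0$. The weights satisfy \eqref{sc}, since $\gamma_v$ is close to $1/2$.

The numbers $\eta_{vj}$ are unchanged by the inversion $(p,r)\mapsto(p,r)/(|p|^2+r^2)$. This gives a second factor with $K\equiv0$. For $p=0$ and $r<1$, all $d_{ij}$ are positive, so the first factor is stable. It remains stable for small $p\neq0$. Then $\sum_jl_{vj}^2=6(1+|p|^2)$ differs for the two factors, while all other edges have length $1$.

At $(p,r)=(0,1)$, the geometric center of each face at $v$ is $v$ itself, which lies on the circumcircle. The center of any other face is its circumcenter. The assertion about $\tau$ follows by continuity. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}
Give $M$ a hyperbolic metric and a geodesic triangulation in which the star of $v$ is a small regular hexagon. In the hyperboloid model, let the hexagon have center $o$, vertices $P_j$ and circumradius $R$. Away from $v$, put $\eps=0$, $f=0$ and $\eta=\cosh l-1$. For a vector $Z$ near $(\tanh R)\,o$, set
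\[
\eps_v=-1,\qquad e^{f_v}=\sin\phi,\qquad \eta_{vj}=-\langle Z,P_j\rangle,\qquad P(\phi)=\frac{\cos\phi}{\cosh R}\,o+\sin\phi\,Z .
\]
Then $\cosh l_{vj}=-\langle P(\phi),P_j\rangle$. So $K\equiv0$ whenever $P(\phi)$ is a point of the hyperboloid inside the hexagon. Conditions \eqref{sc} hold, since $\gamma_v$ is close to $\frac12\sinh^2R$.

For $Z=a\,o$, the point $P(\phi)$ is on the hyperboloid when $\cos\phi/\cosh R+a\sin\phi=1$. If $a$ is slightly larger than $\tanh R$, this equation has two simple roots in $(0,\pi/2)$. At the smaller root all $d_{ij}$ are positive, so that factor is stable by Lemma \ref{basic}(c). Now add to $Z$ a small nonzero vector $Z^\perp$ orthogonal to $o$. Both roots persist. The distance $d$ from $o$ to $P(\phi)$ satisfies $\sinh d=|Z^\perp|\sin\phi$, so $\sum_j\cosh l_{vj}=6\cosh R\cosh d$ differs for the two roots. \qed

\subsection{Proof of Theorem \ref{sharp}(c)}
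We may assume $a<1/2$. Color the vertices of a barycentric subdivision by $1,2,3$ so that every face has all three colors. According to the colors, put $\eta_{12}=\eta_{13}=-a$ and $\eta_{23}=1$, and take $r=(1,a+t,a-t)$ with $0<|t|<a$. Then
\[
l_{12}^2=l_{13}^2=1-a^2+t^2,\qquad l_{23}=2a,\qquad r_1r_2r_3\Phi=4a^2t^2>0 .
\]
The factors for $t$ and $-t$ are stable by Lemma \ref{basic}(a), and they have the same edge lengths. They do not differ by a constant. \qed

\section{Open problems}\label{s5}

\subsection{Obtuse overlaps next to a negative vertex}
Among the faces that satisfy \eqref{sc} and admit a nondegenerate factor, Theorem \ref{main} omits one kind: type $(-1,1,1)$ with $-1<\eta_{23}<0$. Case 1 of Proposition \ref{fold} uses the sign of $\eta_{23}$, and we have not proved Theorem \ref{monotone} for these faces.

\subsection{Existence of stable factors}
By Theorem \ref{main}, the curvature map is injective on the stable factors, modulo constants in the Euclidean case. It would be interesting to describe its image when the coefficient $-1$ occurs.

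\end{document}
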